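\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\A}{{\mathcal{A}}}
\newcommand{\D}{{\mathcal{D}}}
\newcommand{\Hi}{{\mathcal{H}}}
\newcommand{\K}{{\mathcal{K}}}
\newcommand{\M}{{\mathcal{M}}}
\newcommand{\N}{{\mathcal{N}}}
\renewcommand{\O}{{\mathcal{O}}}
\newcommand{\U}{{\mathcal{U}}}
\newcommand{\X}{{\mathcal{X}}}
\newcommand{\Y}{{\mathcal{Y}}}
\renewcommand{\phi}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\submaj}{\prec_w}

\begin{document}
\title[Thompson's theorem for subalgebras of factors]{Thompson's theorem for subalgebras of type II and type III factors}
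\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kennedy and Skoufranis described the expectation onto a MASA of a closed two-sided unitary orbit in a II$_1$ factor. We extend their theorem to every countably decomposable factor of type II or III, and to every subalgebra of uniform infinite index. In an infinite factor, submajorization must be supplemented by a second family of inequalities and an equality of Fredholm indices. In type III we also find the optimal hypothesis on the subalgebra, and determine when the closure can be omitted.
\end{abstract}

\maketitle

\section{Introduction}

In answer to a question of Mirsky, Thompson \cite{Th} determined which diagonals are compatible with a given list of singular values.

\begin{thm}[Thompson]
Let $s_1\geq\dots\geq s_n\geq0$ and $|d_1|\geq\dots\geq|d_n|$. Some $n\times n$ matrix has singular values $(s_j)$ and diagonal $(d_j)$ precisely when
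\[
\sum_{j\leq k}|d_j|\leq\sum_{j\leq k}s_j\quad(1\leq k\leq n)
\quad\text{and}\quad
\sum_{j<n}|d_j|-|d_n|\leq\sum_{j<n}s_j-s_n.
\]
\end{thm}

For an element $T$ of a von Neumann algebra $\M$, the set of matrices with given singular values is replaced by the norm closure
\[
\N(T)=\overline{\{UTV\mid U,V\in\U(\M)\}}.
\]
Using Ravichandran's Schur-Horn theorem \cite{Ra}, Kennedy and Skoufranis \cite{KS} showed that in a II$_1$ factor only the first family of inequalities survives. It becomes the submajorization relation $\submaj$ recalled below.

\begin{thm}[Kennedy-Skoufranis]\label{thm:KS}
Let $E$ be the normal conditional expectation of a II$_1$ factor $\M$ onto a MASA $\A$. Then $E(\N(T))=\{A\in\A\mid A\submaj T\}$ for every $T\in\M$.
\end{thm}

Jasper, Loreaux and Weiss \cite{JLW} subsequently extended Thompson's theorem to compact operators and to unitaries on Hilbert space. For MASAs in infinite continuous factors there are self-adjoint results of Argerami and Massey \cite{AM} and of Ravichandran \cite{Ra}. For non-abelian subalgebras, the closest result is a recent theorem of Bisch and C\'aceres \cite{BC}: if a subfactor of a II$_1$ factor has no corner of finite index, then each of its positive contractions is the expectation of a projection.

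We will remove from Theorem \ref{thm:KS} both the assumption that $\M$ is finite and the assumption that $\A$ is abelian. Throughout, $\M$ is a countably decomposable factor of type II or III with a faithful normal trace $\tau$. In type II the trace is semifinite, and in type III it takes the value $\infty$ on every non-zero positive element. We fix a von Neumann subalgebra $\A\subset\M$ and a faithful normal conditional expectation $E:\M\to\A$ with $\tau\circ E=\tau$. The last condition is vacuous in type III.

The following definition is based on the Pimsner-Popa description of the index \cite{PP}. The terminology follows \cite{BC}.

\begin{defn}
A non-zero projection $P\in\M$ has \emph{infinite index} if it dominates non-zero projections $Q\in\M$ with $\|E(Q)\|$ arbitrarily small. The expectation $E$ has \emph{uniform infinite index} if every non-zero product of a projection in $\A$ and a projection in $\A'\cap\M$ has infinite index.
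\end{defn}

Examples include all MASAs with expectation and all irreducible subfactors of infinite index.

Write $p_X$ for the spectral measure of a self-adjoint element $X$. The singular value function of $X\in\M$ is
\[
\mu_s(X)=\inf\{t\geq0\mid\tau(p_{|X|}(t,\infty))\leq s\},\quad s\geq0,
\]
and $A\submaj T$ means that $\int_0^s\mu_u(A)\,du\leq\int_0^s\mu_u(T)\,du$ for all $s$. In type III this just says $\|A\|\leq\|T\|$. Put $\|X\|_e=\lim_{s\to\infty}\mu_s(X)$, and put $\ind X=\tau(\ker X)-\tau(\ker X^*)$ when one of the two terms is finite.

Given $A\submaj T$, let $\beta=\|T\|_e$, and define the \emph{excess} and the \emph{defect} by
\begin{align*}
\sigma&=\liminf_{s\to\infty}\int_0^s\big(\mu_u(T)-\max\{\mu_u(A),\beta\}\big)\,du,\\
\delta&=\min\big\{\tau((\beta-|A|)_+),\ \tau((\beta-|A^*|)_+)\big\}.
\end{align*}
Both belong to $[0,\infty]$. Finally, let $\phi_r(x)=\min\{(\beta-x)_+,r\}$. Our main result is as follows.

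\begin{thm}\label{thm:main}
Suppose $E$ has uniform infinite index, and let $A\in\A$ and $T\in\M$. There is $S\in\N(T)$ with $E(S)=A$ if and only if $A\submaj T$ and, in case $\beta>0$ and $\sigma+\delta<\infty$, also
\begin{subequations}\label{eq:cond}
\begin{align}
\tau(\phi_r(|T|))&\leq\sigma+\tau(\phi_r(|A|)),&&0<r\leq\beta,\label{eq:a}\\
\tau(\phi_r(|T^*|))&\leq\sigma+\tau(\phi_r(|A^*|)),&&0<r\leq\beta,\label{eq:b}\\
\ind T&=\ind A.\label{eq:c}
\end{align}
\end{subequations}
\end{thm}

The inequalities ensure that both indices are defined. In a II$_1$ factor we have $\beta=0$, so the statement of Theorem \ref{thm:KS} holds unchanged for every subalgebra of uniform infinite index. By \cite[Lemma 4.1]{KS}, this contains Ravichandran's theorem for II$_1$ factors and the theorem of Bisch and C\'aceres. None of these three theorems is used in the proof. For $T=1$ the conditions take a particularly simple form.

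\begin{cor}\label{cor:unitary}
Suppose $E$ has uniform infinite index. An element $A\in\A$ is the expectation of a unitary if and only if $\|A\|\leq1$ and $\tau(1-A^*A)=\tau(1-AA^*)$.
\end{cor}

In type III we can identify the exact hypothesis, and treat the orbit itself.

\begin{thm}\label{thm:III}
Let $\M$ be of type III. The conclusion of Theorem \ref{thm:main} holds for all $A$ and $T$ if and only if every non-zero projection in $\A$ has infinite index. If this is so and $\|T\|=1$, then a contraction $A\in\A$ equals $E(UTV)$ for some $U,V\in\U(\M)$ if and only if both of the following hold.
\begin{enumerate}
\item If $1$ is an eigenvalue of $|A|$, then it is an eigenvalue of $|T|$.
\item If $A$ is an isometry or a co-isometry, then $A\in\U(\M)\,T\,\U(\M)$.
\end{enumerate}
\end{thm}

Section \ref{sec:prelim} collects background and shows that the conditions in Theorem \ref{thm:main} are necessary. Their sufficiency is proved in Section \ref{sec:main}. Section \ref{sec:sharp} deals with the sharpness of the hypothesis on $E$.

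\section{Preliminaries}\label{sec:prelim}

\subsection{Singular values and the excess}

We refer to \cite{FK} for the basic properties of $\mu_s$. The \emph{distribution} of a self-adjoint element $X$ is the measure $\tau\circ p_X$. In type II, $A\submaj T$ if and only if $\tau((|A|-t)_+)\leq\tau((|T|-t)_+)$ for all $t\geq0$. Since $E$ is contractive for the operator norm and for the trace norm, $E(X)\submaj X$ for all $X\in\M$.

Call $X$ \emph{compact} if $\|X\|_e=0$. The compact elements form a closed ideal containing every $X$ with $\|X\|_2<\infty$. On the open set of elements that are left or right invertible modulo this ideal, the index is locally constant and unchanged by compact perturbations. For invertibility on both sides this is Breuer's theorem \cite{Br}, and in the remaining cases the index is $-\infty$ or $+\infty$ according to the side.

For $s>0$ and $t>\beta$ we set
\begin{gather*}
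a(s)=\max\{\mu_s(A),\beta\},\qquad b(s)=\mu_s(T),\qquad\Delta(s)=\int_0^s(b-a),\\
G(t)=\tau((|T|-t)_+)-\tau((|A|-t)_+).
\end{gather*}
For sequences, the excess and the next lemma appear in the work of Bownik and Jasper \cite[Section 2]{BJ}.

\begin{lem}\label{lem:G}
Let $\M$ be of type II$_\infty$ and let $\|A\|_e\leq\beta$. The conditions $A\submaj T$, $\Delta\geq0$ and $G\geq0$ are equivalent. If they hold, then $\sigma=\liminf_{t\downarrow\beta}G(t)$.
\end{lem}

\begin{proof}
The first two are equivalent because $a(s)$ differs from $\mu_s(A)$ only on a final segment, where $\mu_s(A)\leq a(s)\leq b(s)$. If $s$ is the length of $\{a>t\}$, then $G(t)\geq\Delta(s)$. If $t=b(s)>\beta$, then $G(t)\leq\Delta(s)$. If one of $a-\beta$ and $b-\beta$ is integrable, then $G(t)$ and $\Delta(s)$ tend to $\int_0^\infty(b-a)$ as $t\downarrow\beta$ and $s\to\infty$, and this number is at most $\Delta(s)$ whenever $b(s)=\beta$. This gives the second equivalence. If neither function is integrable, then $a,b>\beta$ everywhere, and the two inequalities above show that the lower limits agree.
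\end{proof}

We will also use the identity
\begin{equation}\label{eq:id}
(x-t)_+=(x-\beta)_++(\beta-t)-\phi_{\beta-t}(x),\quad0\leq t\leq\beta.
\end{equation}

\subsection{Unitary orbits}

Let $\M$ act on $\Hi$. For projections $P,P'\in\M$ we regard elements of $P'\M P$ as operators from $P\Hi$ to $P'\Hi$, and we allow countable direct sums of such operators. We write $X\simeq Y$ if $X=UYV$, where $U$ and $V$ are unitaries between the relevant spaces with matrix entries in $\M$. Projections of equal trace are equivalent. Hence an operator whose domain and codomain are infinite can be transported in this way to any corner $P'\M P$ with $P$ and $P'$ infinite.

Let $\O(X)$ be the norm closure of $\{UXU^*\mid U\in\U(\M)\}$. By a theorem of Sherman \cite[Theorem 1.3]{Sh}, self-adjoint elements satisfy $Y\in\O(X)$ if and only if their distributions agree on all open sets.

\begin{lem}\label{lem:orbit}
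Let $S,T\in\M$ and $\beta=\|T\|_e$. If $\beta=0$, then $\N(T)=\N(|T|)$. If $\beta>0$ and $S\simeq T\oplus\beta1$, then $S\in\N(T)$.
\end{lem}

\begin{proof}
Let $T=W|T|$ be the polar decomposition. If $\beta=0$, then $Wp_{|T|}(\eps,\infty)$ extends to a unitary $U$, and $\|T-U|T|\|\leq2\eps$. If $\beta>0$, let $T_0$ be the restriction of $|T|$ to its support. Its distribution is infinite on every neighbourhood of $\beta$, so $T_0$ and $T_0\oplus\beta1$ are approximately unitarily equivalent by Sherman's theorem. Now add to both the zero map from $\ker T$ to $\ker T^*$.
\end{proof}

\subsection{Uniform infinite index}\label{sec:index}

If $P\in\A$ is a non-zero projection and $P\A P$ is abelian and diffuse, then $P$ has infinite index. Indeed, choose non-zero matrix units $(V_{ij})_{i,j=1}^n$ in $P\M P$ with $V_{ii}\in\A$. Then $E(V_{ij})=0$ for $i\neq j$, so the projection $Q=\frac1n\sum V_{ij}$ satisfies $\|E(Q)\|=1/n$. In particular, the expectation onto a MASA has uniform infinite index.

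Uniform infinite index passes to the corners $P\A P\subset P\M P$ with $P\in\A$, since $(P\A P)'\cap P\M P=(\A'\cap\M)P$.

\begin{lem}\label{lem:diffuse}
If $\M$ is of type II and $E$ has uniform infinite index, then $\A$ lies in a diffuse subalgebra whose trace-preserving expectation has uniform infinite index.
\end{lem}

\begin{proof}
Let $Z_i$ be the central projections of $\A$ for which $\A Z_i$ is a type I factor. As $\tau$ is semifinite on $\A$, we have $Z_i\M Z_i=\A Z_i\mathbin{\bar\otimes}\M_i$ for a II$_1$ factor $\M_i$. Replace $\A Z_i$ by $\A Z_i\mathbin{\bar\otimes}\D_i$, where $\D_i$ is a MASA of $\M_i$. Nothing changes under $1-\sum Z_i$. Under $Z_i$ the new algebra is diffuse, is of type I, and contains its relative commutant. Each of its non-zero projections dominates a non-zero abelian projection, which has infinite index by the observation above.
\end{proof}

\subsection{Necessary conditions}

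If $\|S\|\leq1$, $E(S)=A$ and $P=p_{|A|}(\{1\})$, then
\begin{equation}\label{eq:rigid}
SP=AP,
\end{equation}
because $E(P(S-A)^*(S-A)P)=P(E(S^*S)-A^*A)P\leq0$ and $E$ is faithful.

\begin{prop}\label{prop:nec}
Let $S\in\N(T)$ and $A=E(S)$. Then $A\submaj T$. If $\beta>0$ and $\sigma+\delta<\infty$, then $S-A$ is compact and \eqref{eq:cond} holds.
\end{prop}

\begin{proof}
We also have $T\in\N(S)$, so lower semicontinuity of $\tau$ gives $\tau(g(|S|))=\tau(g(|T|))$ for continuous $g\geq0$. Hence $\mu_s(S)=\mu_s(T)$ and $A\submaj T$.

Suppose that $\beta>0$ and $\sigma+\tau(\phi_\beta(|A|))<\infty$. We will prove \eqref{eq:a} and the compactness of $S-A$. This is enough, since \eqref{eq:a} is trivial when $\tau(\phi_\beta(|A|))=\infty$, the same argument applies to the adjoints, and compactness gives $\ind A=\ind S=\ind T$. In type III, $A/\beta$ is an isometry, so $S=A$ by \eqref{eq:rigid} and we are done.

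In type II$_\infty$, the element $|A|-\beta$ is compact, so there are finite projections $F_n\uparrow1$ in $\A$ commuting with $|A|$. By Lemma \ref{lem:G} choose $t_n>\beta$ with $G(t_n)\leq\sigma+1/n$ and $(t_n-\beta)\tau(F_n)\leq1/n$. Put
\[
Q_n=p_{|A|}(t_n,\infty),\quad P_n=F_n\vee Q_n,\quad A_n=|A|P_n,\quad X_n=|SP_n|.
\]
Then
\begin{align*}
\tau((X_n-\beta)_+)&\leq\tau((|S|-t_n)_+)+(t_n-\beta)\tau(P_n),\\
\tau((A_n-\beta)_+)&\geq\tau((|A|-t_n)_+)+(t_n-\beta)\tau(Q_n),
\end{align*}
so $\tau((X_n-\beta)_+)-\tau((A_n-\beta)_+)\leq\sigma+2/n$. Also $A_n\submaj X_n$, because $AP_n=E(SP_n)$. Thus \eqref{eq:id} with $t=\beta-r$ gives
\begin{equation}\label{eq:nec}
\begin{split}
0&\leq\tau((X_n-t)_+)-\tau((A_n-t)_+)\\
&\leq\sigma+2/n+\tau(\phi_r(|A|))-\tau(P_n\phi_r(X_n)).
\end{split}
\end{equation}
Since $P_n\phi_r(X_n)\to\phi_r(|S|)$ strongly, \eqref{eq:a} follows by lower semicontinuity. In particular, $|S|-\beta$ is compact.

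Take polar decompositions $A=W|A|$ and $SP_n=U_nX_n$. Then $\tau(W^*SP_n)=\tau(A_n)$, and so
\[
\|(U_n-W)X_n^{1/2}\|_2^2\leq2\tau(X_n)-2\tau(A_n).
\]
The right side is bounded by \eqref{eq:nec} with $t=0$. Hence $SP_n-WX_n$ is bounded in $2$-norm, and its strong limit $S-W|S|$ is compact. Therefore $S-A=(S-W|S|)+W(|S|-|A|)$ is compact.
\end{proof}

\section{Main Result}\label{sec:main}

\subsection{Outline of the proof}

When $\M$ is of type II, we assume throughout this section that $E$ has uniform infinite index and that $\A$ is diffuse. The latter is harmless by Lemma \ref{lem:diffuse}, since a solution for the larger algebra is a solution for $\A$. When $\M$ is of type III, we assume only that every non-zero projection in $\A$ has infinite index.

The operator $S$ will be assembled from solutions in the following cases.
\begin{enumerate}
\item The case of a spectral gap, where $\M$ is finite and the spectrum of $A$ lies in a gap of the spectrum of $T$. This is a convexity argument.
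\item The case of a finite factor, which is a direct sum of problems of the first kind.
\item The case where $\beta=0$ or $\sigma+\delta<\infty$, which reduces to a direct sum of problems of the second kind.
\item The case of dominance with infinite slack, where a fixed point argument absorbs an arbitrary operator into the solution.
\end{enumerate}

\subsection{The case of a spectral gap}

In this subsection and the next, $\M$ is a II$_1$ factor and $\tau(1)=1$. Dykema, Fang, Hadwin and Smith \cite{DFHS} proposed an extreme point approach to problems of this kind, which needs elements of the kernel of $E$ in every corner of $\M$. Working with farthest points allows us to use approximate kernel elements instead.

\begin{lem}\label{lem:small}
Let $P_1,P_2\in\M$ be projections of trace $\alpha>0$ and let $\eps>0$. There is a contraction $V\in P_1\M P_2$ with $\|E(V)\|\leq\eps$ and $\|V\|_2\geq\alpha/2$.
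\end{lem}

\begin{proof}
Let $\eta$ be the infimum of $\|E(V)\|_2$ over the partial isometries $V$ from $P_2$ onto $P_1$. We first show that $\eta=0$, by Popa's averaging argument \cite[Section 2]{Po}. Let $\langle\M,e\rangle$ be the basic construction on $L^2(\M)$, with its trace $\Tr(XeY)=\tau(XY)$. Let $h$ be the element of least norm in the closed convex hull of the operators $V^*eV$ in $L^2(\Tr)$. Then $0\leq h\leq P_2$, $\Tr h\leq1$, $\Tr(eh)\geq\eta^2$, and $h$ commutes with $P_2\M P_2$.

Suppose $\eta>0$. Choose finitely many partial isometries $V_j\in\M$ with $V_1=P_2$, $V_j^*V_j\leq P_2$ and $\sum V_jV_j^*=1$. Then $\sum V_jhV_j^*$ is non-zero, has finite trace, and commutes with $\M$. So there is a non-zero projection $f\in\M'\cap\langle\M,e\rangle$ of finite trace. It is right multiplication by a projection $P'\in\A'\cap\M$. For a non-zero projection $Q\leq P'$, the range of $Qe$ lies in that of $f$, so $QeQ\leq\|E(Q)\|Qf$. By uniqueness of the trace on $\M$,
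\[
\tau(Q)=\Tr(QeQ)\leq\|E(Q)\|\,\tau(Q)\Tr(f).
\]
Thus $P'$ does not have infinite index, a contradiction.

Now fix an integer $n>2/\eps$ and a partial isometry $V_0$ from $P_2$ onto $P_1$ with $\|E(V_0)\|_2<2^{-n-1}\alpha\eps$. Let $\D$ be the weak* compact convex set of contractions $V\in P_1\M P_2$ with $\re\tau(V_0^*V)\geq\alpha/2$. If the lemma fails, then $E(\D)$ misses the closed $\eps$-ball of $\A$. By the Hahn-Banach theorem there is then $y\in L^1(\A)$ with $\|y\|_1=1$ and $\re\tau(yV)>\eps$ for all $V\in\D$.

For one of the numbers $s=2^{-k}\alpha$, $1\leq k\leq n$, we have $\int_s^{2s}\mu_u(y)\,du\leq1/n$. Write $y=y_1+y_2$, where $y_1\in\A$ satisfies $\mu_u(y_1)=\mu_{s+u}(y)$ and the range projection $F$ of $y_2$ has trace at most $s$. Then $\|y_1\|\leq1/s\leq2^n/\alpha$. The element $V=V_0(P_2\wedge F^\perp)$ belongs to $\D$ and satisfies $Vy_2=0$. Moreover, $V-V_0$ is a contraction whose support has trace at most $s$. Hence
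\[
|\tau(yV)|\leq|\tau(y_1E(V_0))|+\int_0^s\mu_u(y_1)\,du<\eps,
\]
which is a contradiction.
\end{proof}

\begin{prop}\label{prop:gap}
Let $A\in\A$ and $T\in\M$ be self-adjoint with $\tau(A)=\tau(T)$. Suppose a bounded open interval $I$ contains the spectrum of $A$ and misses the spectrum of $T$. Then $A=E(S)$ for a self-adjoint $S$ with the distribution of $T$.
\end{prop}

\begin{proof}
Let $\D$ be the set of self-adjoint $X\in\M$ such that $\tau(X)=\tau(T)$ and
\[
g_X(t):=\tau((T-t)_+)-\tau((X-t)_+)\geq0,\quad t\in\mathbb R.
\]
It is convex, bounded in norm, and closed in $L^2(\M)$. It contains every self-adjoint $X$ with trace $\tau(T)$ and spectrum in $I$, because a convex function lies below its chord over $I$ on $I$, and above the extended chord off $I$.

Thus $\K=\{X\in\D\mid E(X)=A\}$ is non-empty. Edelstein \cite{Ed} proved that a non-empty closed bounded subset of a Hilbert space contains a point farthest from $\xi$, for a dense set of vectors $\xi$. Let $S\in\K$ be farthest from some $\xi\in L^2(\M)$. It suffices to show that $g_S=0$.

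Suppose not. The function $g_S$ vanishes for large $|t|$ and is convex on each interval missing the spectrum of $S$. So $g_S(t_0)>0$ for some $t_0$ in that spectrum. Choose $c>0$ with $g_S\geq c$ on $[t_0-2c,t_0+2c]$, and let $P=p_S(t_0-c,t_0+c)$. If $Y\in P\M P$ is self-adjoint, $\|Y\|\leq c$ and $\tau(Y)=0$, then $g_{S+Y}$ equals $g_S$ outside $[t_0-2c,t_0+2c]$ and differs from it by at most $c$ inside. Hence $S+Y\in\D$.

Split $P$ into projections $P_1,P_2$ of equal trace. Given $0<\theta<1$, take $V$ from Lemma \ref{lem:small} with $\eps=\theta^2$, and put $Y=c(V+V^*)$. Then $S\pm Y\in\D$, $\|E(Y)\|\leq2c\theta^2$, and $\|Y\|_2$ is bounded below independently of $\theta$. For small $\theta$, the elements $A_\pm=A\mp\theta^{-1}(1-\theta)E(Y)$ have spectrum in $I$ and trace $\tau(T)$. Therefore
\[
S_\pm=(1-\theta)(S\pm Y)+\theta A_\pm\in\K.
\]
Since $\|S_\pm-(S\pm Y)\|=O(\theta)$, the parallelogram law gives
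\[
\max_\pm\|S_\pm-\xi\|_2^2\geq\|S-\xi\|_2^2+\|Y\|_2^2-O(\theta).
\]
For small $\theta$ this contradicts the choice of $S$.
\end{proof}

\subsection{The case of a finite factor}

\begin{prop}\label{prop:finite}
Let $A\in\A$ and $T\in\M$ be positive with $A\submaj T$. There is a self-adjoint $S$ such that $E(S)=A$ and $|S|$ has the distribution of $T$.
\end{prop}

\begin{proof}
Here $a(s)=\mu_s(A)$ and $b(s)=\mu_s(T)$. As $\A$ is diffuse, $A=\int_0^1a\,de$ for a projection-valued measure $e$ in $\A$ such that $\tau\circ e$ is Lebesgue measure. We will partition $(0,1)$, up to a null set, into countably many Borel sets $\X$. On each we solve the problem for $\int_\X a\,de$ and $\int_\X b\,de$ in the corner given by $e(\X)$, and then we take the direct sum. On $\X=\{a=b\}$ we can use $Ae(\X)$ itself.

Let $\Y_\pm=\{\pm(b-a)>0\}$ and $F_\pm(s)=\int_0^s(b-a)_\pm$. Modulo null sets, $F_\pm$ is an isomorphism from $(\Y_\pm,|b-a|\,ds)$ onto $(0,F_\pm(1))$ with Lebesgue measure. Its inverse is $s_\pm(x)=\min\{s\mid F_\pm(s)\geq x\}$. Submajorization says that $F_-\leq F_+$, so $s_+\leq s_-$ on $(0,F_-(1))$. For almost every $x$ in this interval there are thus rationals $p<p'<q'<q$ with
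\[
b(s_-(x))\leq p,\qquad p'\leq a(s_-(x))\leq a(s_+(x))\leq q',\qquad q\leq b(s_+(x)).
\]
Partition $(0,F_-(1))$ into countably many Borel sets $\Xi$ on each of which a single choice of rationals works. On $\X=s_+(\Xi)\cup s_-(\Xi)$ we have $\int_\X(b-a)=0$, the values of $a$ lie in $[p',q']$, and those of $b$ avoid $(p,q)$. So Proposition \ref{prop:gap} applies.

What remains is contained in $\Y_+$. Partition it into countably many sets $\X$ on which $a\leq q'<q\leq b$ for some rationals $q',q$. By the intermediate value theorem we can change the sign of $b$ on part of $\X$ so that its integral over $\X$ equals that of $a$. Now Proposition \ref{prop:gap} applies with $I=(-q,q)$.
\end{proof}

\subsection{The case of compact operators or finite slack}

In this subsection $\M$ is of type II$_\infty$. For the next two lemmas, $A\submaj T$ are positive. We say that the pair is \emph{tight} if $\beta>0$, $\sigma+\delta<\infty$ and \eqref{eq:a} holds. In that case $(\beta-A)_+$ and $(\beta-T)_+$ have finite trace.

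The functions $a$, $b$ and $\Delta$ are defined on $\Omega_+=(0,\infty)$. For a tight pair we extend them to $\Omega_-=(-\infty,0)$ by
\begin{gather*}
a(s)=\beta-\mu_{-s}((\beta-A)_+),\qquad b(s)=\beta-\mu_{-s}((\beta-T)_+),\\
\Delta(s)=\sigma+\int_{-\infty}^s(b-a).
\end{gather*}
We order $\Omega_+\cup\Omega_-$ by placing $\Omega_-$ \emph{after} $\Omega_+$, so that $a$ and $b$ are non-increasing. For $X=A$ and $X=T$,
\[
\int_s^\infty\mu_u((\beta-X)_+)\,du=\max_{0\leq r\leq\beta}\big(\tau(\phi_r(X))-rs\big).
\]
Hence \eqref{eq:a} implies that $\Delta\geq0$ on $\Omega_-$ as well.

A Borel set $\X$ of finite measure will be called a \emph{block} if $\int_\X(a-t)_+\leq\int_\X(b-t)_+$ for all $t$. For this it suffices that $b-a$ has non-negative integral over every initial segment of $\X$, as one sees from the segment $\X\cap\{a>t\}$.

\begin{lem}\label{lem:blocks}
The set $\Omega_+$ is a countable disjoint union of blocks. If the pair is tight, then so is $\Omega_+\cup\Omega_-$.
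\end{lem}

\begin{proof}
We prove both statements together; for the first, ignore $\Omega_-$. On $\{\Delta=\sigma\}$ we have $a=b$ almost everywhere, so every subset of finite measure is a block. Partition $[0,\infty)\setminus\{\sigma\}$ into countably many bounded intervals $I$ whose closures miss $\sigma$. Fix $I$, let $\X=\Delta^{-1}(I)$, and let $\Psi(s)\geq0$ be the length of $I\cap[0,\Delta(s)]$. By the change of variables formula, $\Psi$ is a primitive of $(b-a)1_\X$ on each of $\Omega_\pm$, and $\Psi(0+)=0$.

If $I$ lies below $\sigma$, then $\Delta(s)>\sup I$ for large $|s|$. So $\X$ is bounded, $\Psi$ has the same constant value near $+\infty$ and $-\infty$, and the integrals of $b-a$ over initial segments of $\X$ are values or limits of $\Psi$. Thus $\X$ is a block.

If $I$ lies above $\sigma$, then $\Delta<\inf I$ near $-\infty$ and along a sequence $s_j\uparrow\infty$, and $\Psi$ vanishes there. Hence $\X\cap\Omega_-$ is a block, and the points $s_j$ cut $\X\cap\Omega_+$ into blocks.
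\end{proof}

These blocks need not correspond to projections in $\A$, since $a$ may take the value $\beta$ more often than $A$ does. To correct this we use a theorem of Strassen \cite{St}. It states that if $m,m'$ are finite measures of equal mass on a compact interval, and $\int(x-t)_+\,dm\leq\int(x-t)_+\,dm'$ for all $t$, then $m'=\int k_x\,dm(x)$ for a measurable family of probability measures $k_x$ with mean at least $x$.

\begin{lem}\label{lem:transport}
Suppose that $\beta=0$ or that the pair is tight. Let $K\in\A$ be a projection commuting with $A$. There is a self-adjoint $S$ commuting with $K$ such that $E(S)=A$ and $|S|\in\O(T)$.
\end{lem}

\begin{proof}
Both $A-\beta$ and $T-\beta$ are compact. So some MASA of $\A$ contains $A$, $K$ and a partition of $1$ into finite projections. Identify it with $L^\infty(\Lambda,\lambda)$, where $\lambda$ is the non-atomic measure given by $\tau$. We claim that there is a measurable family $(k_x)_{x\in\Lambda}$ of probability measures on $[0,\|T\|]$ such that $k_x$ has mean at least $A(x)$ almost everywhere, and $\int k_x\,d\lambda$ agrees with the distribution of $T$ off $\{\beta\}$. The claim, like its hypotheses, makes sense for a function $A$ on any non-atomic $\sigma$-finite measure space.

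Let $\Omega$ be $\Omega_+$ if $\beta=0$, and $\Omega_+\cup\Omega_-$ otherwise. On $\Omega$, the functions $a$ and $b$ have the distributions of $A$ and $T$ off $\{\beta\}$. Suppose first that
\begin{equation}\label{eq:room}
\lambda(\{A=\beta\})\geq|\{s\in\Omega\mid a(s)=\beta\neq b(s)\}|.
\end{equation}
Partition $\Omega$ into blocks $\X_n$ and delete $\{a=b=\beta\}$ from each. Let $m_n$ and $m_n'$ be the distributions of $a$ and $b$ on $\X_n$, and let $k^n$ be the family given by Strassen's theorem. Off $\{\beta\}$, let $h_n$ be the density of $m_n$ with respect to the distribution of $A$, so that $\sum h_n=1$. Where $A(x)\neq\beta$, put $k_x=\sum_nh_n(A(x))k^n_{A(x)}$. By \eqref{eq:room} there are disjoint subsets of $\{A=\beta\}$ of measures $m_n(\{\beta\})$. Put $k_x=k^n_\beta$ on the $n$th of these, and let $k_x$ be the point mass at $\beta$ on what is left. This proves the claim under \eqref{eq:room}.

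If $\sigma=0$, then the right side of \eqref{eq:room} is zero. Indeed, suppose $a(s)=\beta$. If $s\in\Omega_+$, then $b\geq a$ on $[s,\infty)$ and $0=\Delta(s)+\int_s^\infty(b-a)$. If $s\in\Omega_-$, then $b\leq a$ on $(-\infty,s]$ and $\int_{-\infty}^s(b-a)=\Delta(s)\geq0$. Either way, $a=b$ almost everywhere on that half-line.

Now let $\sigma>0$. For $0\leq t\leq\beta$ define
\[
G(t)=\sigma+\tau(\phi_{\beta-t}(A))-\tau(\phi_{\beta-t}(T)).
\]
Submajorization and \eqref{eq:a} together say that $G\geq0$ on $[0,\infty)$. By Lemma \ref{lem:G} and dominated convergence there are $c,\eps>0$ such that $G(t)\geq c$ whenever $|t-\beta|\leq2\eps$. If $\beta>0$ we take $2\eps\leq\beta$. As $A-\beta$ is compact, there is a set $\Lambda_0$ of infinite measure on which $|A-\beta|\leq\eps$, with $\int_{\Lambda_0}|A-\beta|\,d\lambda\leq c$.

Give each half of $\Lambda\times\{0,1\}$ the measure $\lambda/2$. Put $\tilde A(x,i)=A(x)$ for $x\notin\Lambda_0$, and put $\tilde A(x,0)=\beta$ and $\tilde A(x,1)=2A(x)-\beta$ for $x\in\Lambda_0$. The function
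\[
\gamma(t)=\int_{\Lambda_0}\Big(\tfrac12(\beta-t)_++\tfrac12(2A-\beta-t)_+-(A-t)_+\Big)\,d\lambda
\]
is continuous, is at most $c$, and vanishes at $\beta$ and for $|t-\beta|\geq2\eps$. By Lemma \ref{lem:G} and \eqref{eq:id}, passing from $A$ to $\tilde A$ preserves $\sigma$ and $\delta$, and replaces $G$ by $G-\gamma\geq0$. So $\tilde A$ satisfies our hypotheses, and it also satisfies \eqref{eq:room}. If $(k_{x,i})$ is a family for $\tilde A$, then $k_x=\frac12(k_{x,0}+k_{x,1})$ is a family for $A$. The claim is proved.

Partition $\Lambda$ into sets $\Lambda_n$ of finite measure, each lying under $K$ or under $K^\perp$, and let $\nu_n=\int_{\Lambda_n}k_x\,d\lambda$. By Jensen's inequality, $\int_{\Lambda_n}(A-t)_+\,d\lambda\leq\int(y-t)_+\,d\nu_n(y)$ for all $t$. Proposition \ref{prop:finite} gives a self-adjoint $S_n$ in the corresponding corner such that $E(S_n)=A1_{\Lambda_n}$ and $|S_n|$ has distribution $\nu_n$. Let $S=\bigoplus S_n$. The distributions of $|S|$ and $T$ agree off $\{\beta\}$, and both are infinite on every neighbourhood of $\beta$. By Sherman's theorem, $|S|\in\O(T)$.
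\end{proof}

\begin{prop}\label{prop:tight}
Let $A\in\A$ and $T\in\M$ be arbitrary with $A\submaj T$. Suppose either that $\beta=0$, or that $\beta>0$, $\sigma+\delta<\infty$ and \eqref{eq:cond} holds. Then $A\in E(\N(T))$.
\end{prop}

\begin{proof}
Extend the polar part of $A$ to a maximal partial isometry $W\in\A$, and put $K=1-W^*W$ and $K'=1-WW^*$. Then $A=W|A|$, $|A|K=0$ and $K'\A K=0$. Passing to adjoints if necessary, we may assume $\tau(K)\leq\tau(K')$. Choose $V\in K'\M K$ so that $W+V$ is an isometry. If $\beta>0$, then $\ind(W+V)=\ind A\leq0$ and $\delta=\tau((\beta-|A|)_+)$, so the pair $|A|,|T|$ is tight.

Apply Lemma \ref{lem:transport} to $|A|$, $|T|$ and $K$ to obtain $S_0$, and let $S=(W+V)S_0$. Since $E(VS_0)\in K'\A K=0$, we have $E(S)=A$. Also $|S|=|S_0|\in\O(|T|)$. If $\beta=0$, then $S\in\N(T)$ by Lemma \ref{lem:orbit}.

If $\beta>0$, then by \eqref{eq:c} and the self-adjointness of $S_0$ we can write $S=W_1|S|$ and $T=W_2|T|$ with isometries $W_1,W_2$ of index $\ind A$. Choose unitaries with $U_n|T|U_n^*\to|S|$. The isometries $W_1U_n$ and $W_2$ have equivalent cokernels, so $W_1U_n=U_n'W_2$ for unitaries $U_n'$. Then $U_n'TU_n^*\to S$.
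\end{proof}

\subsection{The case of dominance with infinite slack}

Now let $\M$ be of type II$_\infty$ or III. The condition $\tau(H)=\infty$ below plays the role of the divergence conditions of Jasper, Loreaux and Weiss \cite{JLW} and of M\"uller and Tomilov \cite{MT} for diagonals in Hilbert space.

\begin{lem}\label{lem:thin}
Let $H\in\A$ be a positive contraction with $\tau(H)=\infty$, and let $0<\eps<1$. There is an infinite projection $Q\in\M$ with $E(Q)\leq\eps H$.
\end{lem}

\begin{proof}
In type III, choose $c>0$ and a non-zero projection $P\in\A$ with $H\geq cP$, and take $0\neq Q\leq P$ with $\|E(Q)\|\leq c\eps$. In type II$_\infty$, write each $p_H((2^{-k},2^{1-k}])$, $k\geq1$, as a sum of finite projections $P\in\A$. Proposition \ref{prop:gap} with $I=(0,1)$ gives a projection under each such $P$ with expectation $\eps2^{-k}P$. Their sum $Q$ satisfies $\eps H/2\leq E(Q)\leq\eps H$, so $\tau(Q)=\infty$.
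\end{proof}

\begin{prop}\label{prop:absorb}
Let $P,P'\in\A$ be projections, and let $C\in P\A P$ and $C'\in P'\A P'$ be positive contractions with supports $F$ and $F'$. Suppose that $H=P-C$ and $H'=P'-C'$ both have infinite trace. Let $B\in F'\A F$ satisfy $BC=C'B$. Let $A_0\in P'\A P$, let $J_1\in P\M P$ satisfy $J_1\geq\rho P$ for some $\rho>\|A_0\|$, and let $J_2\in P'\M P'$ be arbitrary. Then there is $S\in P'\M P$ with
\[
S\simeq B\oplus J_1\oplus J_2\quad\text{and}\quad E(S)=BC+H'^{1/2}A_0H^{1/2}.
\]
\end{prop}

\begin{proof}
Note that $BC^{1/2}=C'^{1/2}B$ and $BH^{1/2}=H'^{1/2}B$. Let $\K=F\Hi\oplus P\Hi\oplus P'\Hi$ and $\K'=F'\Hi\oplus P'\Hi\oplus P\Hi$. Fix $r$ with $\|A_0\|/\rho<r<1$. For $Z\in P'\A P$ with $\|Z\|\leq r$, define $D_Z:\K\to\K'$ by
\[
D_Z=B\oplus\left[\begin{pmatrix}Z&(P'-ZZ^*)^{1/2}\\(P-Z^*Z)^{1/2}&-Z^*\end{pmatrix}\begin{pmatrix}J_1&0\\0&J_2\end{pmatrix}\right].
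\]
The first matrix is the Halmos unitary dilation of $Z$, so $D_Z\simeq B\oplus J_1\oplus J_2$. By the binomial series, $D_Z$ is a Lipschitz function of $Z$.

The columns $R=(C^{1/2},H^{1/2},0)^t$ and $R'=(C'^{1/2},H'^{1/2},0)^t$ are isometries $P\Hi\to\K$ and $P'\Hi\to\K'$. Direct computation gives
\begin{gather*}
R'^*D_ZR=BC+H'^{1/2}ZJ_1H^{1/2},\\
D_ZR=R'B+L_ZH^{1/2},\qquad R'^*D_Z=BR^*+H'^{1/2}L_Z',
\end{gather*}
where
\begin{align*}
L_Z&=\big(0,\ ZJ_1-B,\ (P-Z^*Z)^{1/2}J_1\big)^t,\\
L_Z'&=\big(0,\ ZJ_1-B,\ (P'-ZZ^*)^{1/2}J_2\big).
\end{align*}

We now turn $R$ and $R'$ into unitaries by changing them on projections with small expectation. Let $0<\eps<1$. By Lemma \ref{lem:thin} there are infinite projections $Q\leq P$ and $Q'\leq P'$ with $E(Q)\leq\eps^2H$ and $E(Q')\leq\eps^2H'$. The complement in $\K$ of the range of $R(P-Q)$ is infinite, hence equivalent to $Q$. So there is a unitary $V=R+Y:P\Hi\to\K$ with entries in $\M$, where $Y=YQ$ and $\|Y\|\leq2$. Since $(P-Q)R^*V=(P-Q)V^*V=P-Q$, we have $R^*Y=QR^*YQ$. Define $V'=R'+Y'$ in the same way from $Q'$.

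Put $S_Z=V'^*D_ZV$. Then $S_Z=BC+H'^{1/2}ZJ_1H^{1/2}+\Gamma_Z$, where
\begin{align*}
\Gamma_Z={}&Q'(Y'^*R')Q'B+BQ(R^*Y)Q+Q'(Y'^*L_Z)H^{1/2}\\
&+H'^{1/2}(L_Z'Y)Q+Q'(Y'^*D_ZY)Q.
\end{align*}
Each of these five terms has the form $y^*X_Zx$, with $X_Z$ the expression in parentheses. The norm of $X_Z$ and its Lipschitz constant in $Z$ are bounded independently of $\eps$. We have
\[
E(B^*Q'B)\leq\eps^2B^*H'B=\eps^2H^{1/2}B^*BH^{1/2}\leq\eps^2\|B\|^2H,
\]
and likewise $E(BQB^*)\leq\eps^2\|B\|^2H'$. So in each term $E(x^*x)\leq\alpha^2H$ and $E(y^*y)\leq\alpha'^2H'$, for constants with $\alpha\alpha'\leq(1+\|B\|)\eps$. For $X\in\M$, complete positivity of $E$ gives
\[
\begin{pmatrix}\alpha'^2H'&E(y^*Xx)\\E(y^*Xx)^*&\alpha^2\|X\|^2H\end{pmatrix}\geq0.
\]
It follows that $E(y^*Xx)=H'^{1/2}\Theta(X)H^{1/2}$ for some $\Theta(X)\in\A$ of norm at most $\alpha\alpha'\|X\|$. Requiring the left and right supports of $\Theta(X)$ to lie under the supports of $H'$ and $H$ makes it unique, and hence linear in $X$. Summing the five terms, we obtain
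\[
E(S_Z)=BC+H'^{1/2}\big(ZE(J_1)+\Phi(Z)\big)H^{1/2},
\]
where $\Phi$ takes values in $P'\A P$, and both its supremum norm and its Lipschitz constant are $O(\eps)$.

The inverse of $E(J_1)$ in $P\A P$ has norm at most $1/\rho$. For small $\eps$, the map $Z\mapsto(A_0-\Phi(Z))E(J_1)^{-1}$ is therefore a strict contraction of the closed $r$-ball of $P'\A P$ into itself. If $Z$ is its fixed point, then $S=S_Z$ has the required properties.
\end{proof}

\begin{prop}\label{prop:III}
Let $\M$ be of type III and let $\|T\|=1$. Let $A\in\A$ be a contraction which is neither an isometry nor a co-isometry, and which satisfies condition (1) of Theorem \ref{thm:III}. Then $A=E(S)$ for some $S\simeq T$.
\end{prop}

\begin{proof}
Choose $0<c_0<c_1<\cdots$ tending to $1$, and let $I_0=[0,c_0]$ and $I_n=(c_{n-1},c_n]$. Put $P_n=p_{|A|}(I_n)$ and $P_n'=p_{|A^*|}(I_n)$. We may choose $c_0$ so that $P_0$ and $P_0'$ are non-zero. For $n\geq1$ the projections $P_n$ and $P_n'$ vanish together, and we discard such indices.

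A MASA of $\M$ containing $|T|$ is diffuse, so it contains mutually orthogonal non-zero projections $F_{n,1},F_{n,2}\leq p_{|T|}([c_{n+1},1])$. To find them, choose subprojections whose values under a faithful normal state decrease rapidly, and remove from each all the later ones. All non-zero projections in $\M$ are equivalent. Hence
\[
T\simeq\bigoplus_n(J_{n,1}\oplus J_{n,2}),\qquad J_{n,1}\in P_n\M P_n,\quad J_{n,2}\in P_n'\M P_n',
\]
where $J_{n,i}$ is a copy of $|T|F_{n,i}$, except that $J_{0,2}$ also includes the remaining summand of $T$. Apply Proposition \ref{prop:absorb} to $P_n$ and $P_n'$, with $B=C=C'=0$, $A_0=AP_n$ and $\rho=c_{n+1}$. This gives $S_n\in P_n'\M P_n$ with $S_n\simeq J_{n,1}\oplus J_{n,2}$ and $E(S_n)=AP_n$.

Let $S=Ap_{|A|}(\{1\})+\sum S_n$, so that $E(S)=A$. If the first term is zero, then $S\simeq T$. Otherwise $S\simeq1\oplus T\simeq T$, since $p_{|T|}(\{1\})$ is non-zero and hence infinite.
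\end{proof}

\subsection{The general case}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Necessity is Proposition \ref{prop:nec}, so suppose the conditions hold. In type II$_1$, write $A=W|A|$ with $W\in\U(\A)$, and let $S_0$ be given by Proposition \ref{prop:finite} for $|A|$ and $|T|$. Then $WS_0$ has expectation $A$, and it lies in $\N(T)$ by Sherman's theorem and Lemma \ref{lem:orbit}.

In type III we may assume $\beta=\|T\|=1$, and we have $\sigma=0$. If $\delta<\infty$, then \eqref{eq:cond} shows that $A$ and $T$ are both isometries or both co-isometries, with equal index. Hence $A\simeq T$, and we take $S=A$. If $\delta=\infty$, apply Proposition \ref{prop:III} to a copy of $T\oplus1$ and use Lemma \ref{lem:orbit}.

In type II$_\infty$, Proposition \ref{prop:tight} leaves only the case $\beta>0$ and $\sigma+\delta=\infty$. Let $A=W|A|$ be the polar decomposition, and put $Q=W^*W$ and $u=\tau(p_{|A|}(\beta,\infty))$. Choose a projection-valued measure $e$ on $[0,u)$ in $\A$ such that $\tau\circ e$ is Lebesgue measure and $|A|p_{|A|}(\beta,\infty)=\int_0^ua\,de$. We define $v\geq u$ and $\Y\subset[0,v)$ so that $[0,v)\setminus\Y$ is a countable disjoint union of blocks contained in $[0,u)$.

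If $\delta=\infty$, let $v=u$ and $\Y=\emptyset$. The interval $[0,u)$ is itself a block if $u<\infty$, and Lemma \ref{lem:blocks} applies if $u=\infty$.

If $\delta<\infty$, then $\Delta(s)\to\infty$. Let $v=\infty$ and
\[
\Y=\{s\geq0\mid\Delta(s)\leq\Delta(s')\text{ for all }s'\geq s\}.
\]
This set is closed and unbounded, and it contains $0$ and $[u,\infty)$. On a complementary interval $(s_1,s_2)$ we have $\Delta\geq\Delta(s_1)=\Delta(s_2)$. Hence these intervals are blocks, and $\int_\Y(b-a)=\infty$. Also $b\geq a$ almost everywhere on $\Y$. Since $\delta<\infty$, the projection $Q$ is infinite and $(|A|-\beta)Q$ is compact. So we can extend $e$ to $[0,\infty)$, with values in $Q\A Q$ commuting with $|A|$, so that $\tau\circ e$ remains Lebesgue measure.

In both cases let $P_0=e([0,v)\setminus\Y)$. Applying Proposition \ref{prop:finite} on each block gives a self-adjoint $S_0\in P_0\M P_0$ such that $E(S_0)=|A|P_0$ and $|S_0|$ has the distribution of $b$ on $[0,v)\setminus\Y$. Put $F=Q-P_0$ and
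\[
B_0=\int_\Y b\,de+\beta\big(Q-e([0,v))\big)\in F\A F.
\]
Then $B_0$ is invertible in $F\A F$, commutes with $|A|$, and dominates $|A|F$. Define
\begin{gather*}
P=1-P_0,\qquad P'=1-WP_0W^*,\\
C=B_0^{-1}|A|F,\qquad C'=WCW^*,\qquad B=WB_0.
\end{gather*}
The support of $C$ is $F$, and $BC=C'B=AP$. Both $P-C$ and $P'-C'$ have infinite trace. Indeed, if $\delta=\infty$ they equal $(1-|A|/\beta)_+$ and $(1-|A^*|/\beta)_+$. Otherwise each has trace at least $\tau(F-C)\geq\|T\|^{-1}\int_\Y(b-a)=\infty$.

The operator $|S_0|\oplus B_0$ is bounded below by $\beta$, and its distribution on $(\beta,\infty)$ is that of $b$ restricted to $[0,v)$. Write $T\simeq T_0\oplus T_1$, where $T_0$ is a direct summand of $|T|p_{|T|}(\beta,\infty)$ with this same distribution. Apply Proposition \ref{prop:absorb} with $A_0=0$, $J_1=\beta P$ and $J_2\simeq\beta1\oplus T_1$ to obtain $S_1\in P'\M P$ with $E(S_1)=AP$. Then $S=WS_0+S_1$ satisfies $E(S)=A$ and
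\[
S\simeq|S_0|\oplus B_0\oplus\beta1\oplus T_1.
\]
The operators $|S_0|\oplus B_0\oplus\beta1$ and $T_0\oplus\beta1$ have the same distribution. By Sherman's theorem, $S$ is a norm limit of elements $S'\simeq T\oplus\beta1$. Hence $S\in\N(T)$ by Lemma \ref{lem:orbit}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:unitary}]
We have $\N(1)=\U(\M)$, and $A\submaj1$ means $\|A\|\leq1$. In type II$_1$ the two traces always agree. Otherwise $\beta=1$, $\sigma=0$, and \eqref{eq:a} and \eqref{eq:b} are trivial. The two traces are $\tau(\ker A)+c$ and $\tau(\ker A^*)+c$ for the same $c\in[0,\infty]$. They are both infinite exactly when $\delta=\infty$. If $\delta<\infty$, they agree exactly when $\ind A=0$.
\end{proof}

\begin{rem}
The extra conditions already matter when $\A$ is a MASA in a II$_\infty$ factor. If $T$ is a projection with $\tau(1-T)<\infty$, then a contraction $A\in\A$ lies in $E(\N(T))$ exactly when $\tau(1-|A|)\geq\tau(1-T)$. If $T$ is a non-unitary isometry, then the condition is $\tau(1-|A|)=\infty$.
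\end{rem}

\section{Thompson's theorem and the index of the inclusion}\label{sec:sharp}

We now drop the assumptions on the index of $E$, and show that Thompson's theorem itself forces the index to be infinite.

\begin{prop}\label{prop:sharp}
If the conclusion of Theorem \ref{thm:main} holds for all $A$ and $T$, then every non-zero projection $P\in\A$ has infinite index.
\end{prop}

\begin{proof}
In type II we may assume that $P$ is finite. Let $0<\eps<1$, let $A=1-\eps P$, and let $T$ be a non-zero projection with $\tau(1-T)=\eps\tau(P)$. Then $A\submaj T$. In type III we have $\delta=\infty$. In type II$_\infty$ both indices vanish, and \eqref{eq:a} and \eqref{eq:b} reduce to $r\eps\leq\min\{r,\eps\}$ for $0<r\leq1$. So in all cases $A=E(S)$ for some $S\in\N(T)$. As $|S|\in\O(T)$, the kernel projection $Q$ of $S$ is non-zero. Now
\[
Q=(1-S)Q(1-S)^*\leq(1-S)(1-S)^*\leq2-S-S^*.
\]
Thus $E(Q)\leq2\eps P$, and faithfulness gives $Q\leq P$.
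\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:III}]
In type III, Section \ref{sec:main} used only that the non-zero projections of $\A$ have infinite index. Together with Proposition \ref{prop:sharp}, this proves the first statement. Conditions (1) and (2) are necessary by \eqref{eq:rigid}, applied to $S=UTV$ and to $S^*$. They are sufficient by Proposition \ref{prop:III}, or by taking $S=A$ when $A$ is an isometry or a co-isometry.
\end{proof}

\begin{cor}
If $\A'\cap\M\subset\A$, then the conclusion of Theorem \ref{thm:main} holds for all $A$ and $T$ if and only if $E$ has uniform infinite index.
\end{cor}

\begin{proof}
Combine Theorem \ref{thm:main} with Proposition \ref{prop:sharp}.
\end{proof}

In particular, an irreducible subfactor satisfies Thompson's theorem exactly when its index is infinite. In type II we do not determine the optimal hypothesis when $\A'\cap\M\not\subset\A$, and we do not describe the expectation of the orbit without closure.

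\begin{thebibliography}{99}

\bibitem{AM} M. Argerami and P. Massey, \emph{Schur-Horn theorems in II$_\infty$-factors}, Pacific J. Math. \textbf{261} (2013), 283--310.

\bibitem{BC} D. Bisch and J. C\'aceres, \emph{The Carpenter property for subfactors of uniform infinite index}, arXiv:2611.02006.

\bibitem{BJ} M. Bownik and J. Jasper, \emph{Diagonals of self-adjoint operators I: compact operators}, arXiv:2212.08182.

\bibitem{Br} M. Breuer, \emph{Fredholm theories in von Neumann algebras I, II}, Math. Ann. \textbf{178} (1968), 243--254; \textbf{180} (1969), 313--325.

\bibitem{DFHS} K. Dykema, J. Fang, D. Hadwin and R. Smith, \emph{The carpenter and Schur-Horn problems for masas in finite factors}, Illinois J. Math. \textbf{56} (2012), 1313--1329.

\bibitem{Ed} M. Edelstein, \emph{Farthest points of sets in uniformly convex Banach spaces}, Israel J. Math. \textbf{4} (1966), 171--176.

\bibitem{FK} T. Fack and H. Kosaki, \emph{Generalized $s$-numbers of $\tau$-measurable operators}, Pacific J. Math. \textbf{123} (1986), 269--300.

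\bibitem{JLW} J. Jasper, J. Loreaux and G. Weiss, \emph{Thompson's theorem for compact operators and diagonals of unitary operators}, arXiv:1602.08435.

\bibitem{KS} M. Kennedy and P. Skoufranis, \emph{Thompson's theorem for II$_1$ factors}, arXiv:1407.1564.

\bibitem{MT} V. M\"uller and Y. Tomilov, \emph{Diagonals of operators and Blaschke's enigma}, Trans. Amer. Math. Soc. \textbf{372} (2019), 3565--3595.

\bibitem{PP} M. Pimsner and S. Popa, \emph{Entropy and index for subfactors}, Ann. Sci. \'Ecole Norm. Sup. \textbf{19} (1986), 57--106.

\bibitem{Po} S. Popa, \emph{Strong rigidity of II$_1$ factors arising from malleable actions of $w$-rigid groups, I}, Invent. Math. \textbf{165} (2006), 369--408.

\bibitem{Ra} M. Ravichandran, \emph{The Schur-Horn theorem in von Neumann algebras}, arXiv:1209.0909.

\bibitem{Sh} D. Sherman, \emph{Unitary orbits of normal operators in von Neumann algebras}, J. Reine Angew. Math. \textbf{605} (2007), 95--132.

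\bibitem{St} V. Strassen, \emph{The existence of probability measures with given marginals}, Ann. Math. Statist. \textbf{36} (1965), 423--439.

\bibitem{Th} R. C. Thompson, \emph{Singular values, diagonal elements, and convexity}, SIAM J. Appl. Math. \textbf{32} (1977), 39--63.

\end{thebibliography}

\end{document}
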